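\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hypertexnames=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Density of States of Planar Amorphous Systems]{Dimensional Reduction and the Exact Density of States of Planar Amorphous Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a tight-binding Hamiltonian on the points of a Poisson process in the plane, with independent site energies and with hopping amplitudes that have random phases and a Gaussian profile. We compute its density of states exactly, at every density of sites and for all laws of the disorder that have an exponential moment.

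As an application, we determine the singularity at the band center of planar amorphous systems with two independent sublattices of equal density. For complex Gaussian hopping the density of states is asymptotic to a multiple of $|E|^{-1}|\log|E||^{-2}$. We show that no other power of the logarithm can occur for a general class of real or complex hopping amplitudes, including exponentially decaying ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The exact computation of the density of states of a disordered system goes back to Dyson \cite{Dys}, who solved a chain with gamma distributed couplings. Very little of this kind is known in higher dimensions. Outside of mean field limits, the known solutions use either Cauchy disorder, which averages to an imaginary shift of the energy \cite{Llo,KK}, or a projection to the lowest Landau level \cite{Weg,BGI,KP}. In particular, the problem has remained open for amorphous systems, in which the sites form a Poisson process and the hopping decays with distance. These models go back to Lifshitz \cite{Lif} and are also called Euclidean random matrices \cite{MPZ}. Their density of states exists \cite{Bor} and has been studied through expansions at high and low density; see \cite{GS} for a survey. For the related band matrices on $\Z^2$, Disertori and Lager \cite{DL} prove that in the bulk the density of states is close to the semicircle law when the band is wide.

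One question that approximate methods have not decided concerns chiral systems, in which a particle hops only between two sublattices. In the plane, the density of states $\rho$ of such a system diverges at $E=0$ \cite{Gad,MDH}. When the numbers of sites in the two sublattices fluctuate independently, as they do in the presence of vacancies, the divergence is expected to have the form
\begin{equation}\label{eq:ansatz}
\rho(E)\asymp |E|^{-1}\,|\log|E||^{-\chi}.
\end{equation}
The value $\chi=2$ was proposed for strong scatterers in \cite{PL,CM}. Ostrovsky et al.\ \cite{Ost} derive $\chi=3/2$ from a sigma model, and the simulations of H\"afner et al.\ \cite{Haf} indicate $1\le\chi<2$. We know of no rigorous determination of $\chi$ for a planar hopping model.

We recall how Wegner \cite{Weg} solves the lowest Landau level with a white noise potential. A moment of the density of states is a sum over closed walks. The number of walks that trace out a given directed graph is proportional to the number $\tau$ of its oriented spanning trees, while the integral over the positions of the vertices is Gaussian and equals $1/\tau$. The two factors cancel, and what remains is the perturbation series of a zero-dimensional integral. Br\'ezin, Gross and Itzykson \cite{BGI} extended the solution to point impurities and traced the cancellation to a supersymmetry. It is an instance of the dimensional reduction of Parisi and Sourlas \cite{PS}, that is, of the localization of a supersymmetric integral \cite{SZ}.

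In this paper we show that the same cancellation solves a large family of hopping models. Let $\{x_i\}$ be a Poisson process of intensity $a/\pi$ in the plane and let
\begin{equation}\label{eq:model}
H_{ij}=\Xi_{ij}\,e^{-|x_i-x_j|^2/2},
\end{equation}
where $\Xi$ is a Hermitian matrix with independent entries and the off-diagonal entries have uniformly distributed phases. Every site carries one orbital, and no projection or large parameter is involved. After $\tau$ has cancelled, a site visited $d$ times retains a factor $(d-1)!$, and these factors generate a gamma process. We obtain (Theorem \ref{thm:reduction}) that the density of states measure $\nu$ satisfies
\begin{equation}\label{eq:intro}
\exp\Big(-a\int\log(z-E)\,\nu(dE)\Big)=\Ex\Big(z-\sum_{i,j}\sqrt{p_ip_j}\;\Xi_{ij}\Big)^{-a},\qquad \Im z>0,
\end{equation}
where $(p_i)$ has the Poisson--Dirichlet distribution with parameter $a$. No positions appear on the right. When $\Xi$ is a matrix from the Gaussian unitary ensemble, $H$ is a random band matrix and \eqref{eq:intro} gives its density of states in closed form for every band width (Example \ref{ex:band}).

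We then turn to chiral systems whose sublattices are independent Poisson processes. For complex Gaussian hopping we find the density of states in closed form (Theorem \ref{thm:chiral}). When both intensities equal $a/\pi$ it satisfies
\[
\rho(E)\sim\frac{1}{4a\,|E|\log^2|E|},\qquad E\to0.
\]
By comparison with this case we show that $\chi=2$ is the only exponent possible in \eqref{eq:ansatz} for a general class of real or complex hopping laws, and for every profile between a Gaussian and an exponential (Theorem \ref{thm:exponent}). The Poisson distribution of the sites is essential to our arguments. We make no claim about periodic lattices with vacancies, which are the systems simulated in \cite{Haf}.

In \S\ref{sec:euler} and \S\ref{sec:poisson} we collect the facts about Euler circuits and Poisson processes that we need. In \S\ref{sec:reduction} we prove the formula for the density of states and work out examples. In \S\ref{sec:center} we study the band center.

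\section{Euler Circuits}\label{sec:euler}

\subsection{Eulerian Matrices}

\begin{defn}
A $q\times q$ matrix $\n=(n_{ij})$ of non-negative integers is Eulerian if for every $i$
\[
d_i:=\sum_j n_{ij}=\sum_j n_{ji}\ge1.
\]
We write $|\n|=\sum_i d_i$.
\end{defn}

We regard $\n$ as a directed graph on $\{1,\dots,q\}$ with $n_{ij}$ distinguishable arcs from $i$ to $j$, and we call $\n$ connected if this graph is connected. Its Laplacian is $L=\operatorname{diag}(d_1,\dots,d_q)-\n$. All row and column sums of $L$ vanish.

\begin{defn}
For $\n$ Eulerian and connected, $\tau(\n)$ is the determinant of the matrix obtained from $L$ by deleting the last row and column. For $q=1$ we set $\tau(\n)=1$.
\end{defn}

By the matrix-tree theorem \cite[Theorem 5.6.4]{Sta}, $\tau(\n)$ is the number of spanning trees oriented towards the vertex $q$. It is positive.

\subsection{Counting Closed Walks}

A closed walk of length $n$ on $\{1,\dots,q\}$ is a surjective map $\omega:\Z/n\Z\to\{1,\dots,q\}$. Its transition matrix has entries $\#\{k:\omega(k)=i,\ \omega(k+1)=j\}$. This matrix is Eulerian and connected.

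\begin{lem}\label{lem:walks}
Let $\n$ be Eulerian and connected. The number of closed walks with transition matrix $\n$ is
\[
|\n|\,\tau(\n)\,\frac{\prod_i(d_i-1)!}{\prod_{i,j}n_{ij}!}.
\]
\end{lem}

\begin{proof}
The BEST theorem \cite[\S5.6]{Sta} states that the number of Euler tours beginning with a prescribed arc is $\tau(\n)\prod_i(d_i-1)!$. There are $|\n|$ choices for the first arc. Each closed walk comes from exactly $\prod_{i,j}n_{ij}!$ tours, which differ by permutations of parallel arcs.
\end{proof}

\subsection{Gaussian Integrals}

We identify the plane with $\C$, write $\Lambda_R=[0,R]^2$, and define
\begin{equation}\label{eq:K}
K(x,y)=e^{x\bar y-|x|^2/2-|y|^2/2}=e^{-|x-y|^2/2}\,e^{i\Im(x\bar y)}.
\end{equation}
This is a Gaussian hopping profile with the phase of a uniform magnetic field. It is Hermitian, and $K(x,x)=1$.

\begin{lem}\label{lem:gauss}
Let $\n$ be Eulerian and connected. Then
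\[
\lim_{R\to\infty}\frac1{R^2}\int_{\Lambda_R^q}\prod_{i,j}K(x_i,x_j)^{n_{ij}}\,dx_1\cdots dx_q=\frac{\pi^{q-1}}{\tau(\n)}.
\]
\end{lem}

\begin{proof}
The integrand equals $\exp(-\sum_{i,j}L_{ij}x_i\bar x_j)$. It is invariant under a common translation of the $x_i$, because the row and column sums of $L$ vanish. Its modulus is $\exp(-\frac12\sum_{i,j} n_{ij}|x_i-x_j|^2)$, which is integrable over $\{x_q=0\}$ since $\n$ is connected. By dominated convergence, the limit is the integral over $\{x_q=0\}\cong\C^{q-1}$. For a matrix $B$ with positive definite Hermitian part we have
\[
\int_{\C^{q-1}}\exp\Big(-\sum_{i,j}B_{ij}x_i\bar x_j\Big)\,dx=\frac{\pi^{q-1}}{\det B},
\]
by diagonalization if $B$ is Hermitian and by analytic continuation in general. We apply this to $L$ with its last row and column deleted.
\end{proof}

The cancellation of $\tau(\n)$ between these two lemmas is the one found in \cite{Weg}.

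\section{Poisson Processes}\label{sec:poisson}

\subsection{The Mecke Formula}

Let $\mathcal P$ be a Poisson process with intensity measure $\lambda$, and let $f$ be non-negative or integrable with respect to $\lambda^{\otimes q}$. The Mecke formula \cite[Theorem 4.4]{LP} states that
\begin{equation}\label{eq:mecke}
\Ex\sum f(y_1,\dots,y_q)=\int f\,d\lambda^{\otimes q},
\end{equation}
where the sum runs over ordered $q$-tuples of distinct points of $\mathcal P$.

\subsection{The Gamma Process}\label{sub:gamma}

Let $S$ be a standard Borel space with a finite measure $m$ of total mass $A>0$.

\begin{defn}
The gamma process over $(S,m)$ is the Poisson process $\{(s_i,t_i)\}$ on $(0,\infty)\times S$ with intensity $s^{-1}e^{-s}\,ds\,m(dt)$. We number its points so that $s_1>s_2>\cdots$, and we set
\[
\sigma=\sum_i s_i,\qquad p_i=s_i/\sigma.
\]
\end{defn}

The variable $\sigma$ has the gamma density $s^{A-1}e^{-s}/\Gamma(A)$ and is independent of the sequence $(p_i,t_i)$. The law of $(p_i)$ is the Poisson--Dirichlet distribution with parameter $A$, and the marks $t_i$ are independent of it and of each other, with law $m/A$. See \cite[Chapter 9]{Kin}.

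\subsection{Dirichlet Means}

\begin{defn}
Let $\nu$ be a probability measure on $\R$ with finite moments of all orders, and take the gamma process over $(\R,A\nu)$. The Dirichlet mean of $\nu$ with parameter $A$ is $M=\sum_i p_it_i$.
\end{defn}

The second identity below is the Markov--Krein, or Cifarelli--Regazzini, identity \cite{CR,Ker}. Logarithms and powers always take their principal values.

\begin{prop}\label{prop:MK}
The variable $\sigma M$ has moments of all orders, and as formal power series in $u$
\begin{equation}\label{eq:formal}
\sum_{n\ge0}\frac{u^n}{n!}\Ex(\sigma M)^n=\exp\Big(A\sum_{n\ge1}\frac{u^n}{n}\int E^n\,\nu(dE)\Big).
\end{equation}
For $\Im z>0$ we have
\begin{equation}\label{eq:MK}
\Ex(z-M)^{-A}=\exp\Big(-A\int\log(z-E)\,\nu(dE)\Big).
\end{equation}
\end{prop}

\begin{proof}
We have $\sigma M=\sum_i s_it_i$. For real $u$, Campbell's formula gives
\[
\Ex e^{-iu\sigma M}=\exp\Big(A\iint(e^{-iusE}-1)\frac{e^{-s}}{s}\,ds\,\nu(dE)\Big)=\exp\Big(-A\int\log(1+iuE)\,\nu(dE)\Big).
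\]
The right side is smooth in $u$, so all moments exist, and its Taylor series gives \eqref{eq:formal}. Since $\sigma$ is independent of $M$, the left side equals $\Ex(1+iuM)^{-A}$. This is \eqref{eq:MK} at $z=i/u$ for $u>0$, and both sides of \eqref{eq:MK} are holomorphic in $z$.
\end{proof}

\section{Dimensional Reduction}\label{sec:reduction}

\subsection{The Density of States}

We allow the sites to carry marks in $(S,m)$, so that they can belong to different species.

\begin{defn}
An array over $S$ assigns to each sequence of marks $t_1,t_2,\dots$ a random Hermitian matrix $\Xi$ such that the entries $\Xi_{ij}$ with $i\le j$ are independent, the law of $\Xi_{ii}$ is a fixed measurable function of $t_i$, and the law of $\Xi_{ij}$ for $i\ne j$ is a fixed measurable function of $(t_i,t_j)$. The array is subexponential if
\[
(\Ex|\Xi_{ij}|^r)^{1/r}\le Cr
\]
for all $r\ge1$ and all $i,j$, with $C$ independent of the marks.
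\end{defn}

Let $\{(x_i,t_i)\}$ be a Poisson process on $\C\times S$ with intensity $\pi^{-1}dx\,m(dt)$. The Hamiltonian in $\Lambda_R$ is the finite Hermitian matrix
\begin{equation}\label{eq:H}
H_R=\big(\Xi_{ij}K(x_i,x_j)\big)_{x_i,x_j\in\Lambda_R}.
\end{equation}
Its expected size is $AR^2/\pi$. If the laws of the off-diagonal entries of $\Xi$ are invariant under rotations of $\C$, then the phase in \eqref{eq:K} can be absorbed into $\Xi$, and $H_R$ has the law of \eqref{eq:model}. We keep the phase because it lets us treat arbitrary arrays by the same proof.

\begin{prop}\label{prop:exist}
Suppose that $\Ex|\Xi_{ij}|^2$ is bounded uniformly in the marks. There is a probability measure $\nu$ with finite second moment such that for every Lipschitz function $f$
\[
\frac{\pi}{AR^2}\tr f(H_R)\longrightarrow\int f\,d\nu\qquad\text{in }L^1\text{ as }R\to\infty.
\]
The same holds if $K(x,y)$ is replaced by $k(x-y)$, where $k$ is a real even function with $|k(v)|\le Ce^{-c|v|}$.
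\end{prop}

\begin{proof}
The statement is clear for constants, so let $f(0)=0$. Fix $r\ge1$ and pack $\lfloor R/r\rfloor^2$ disjoint squares of side $r$ into $\Lambda_R$. Let $H'$ be obtained from $H_R$ by setting to zero each entry whose indices do not both lie in one of these squares. By \eqref{eq:mecke}, the Hilbert--Schmidt norm satisfies
\[
\Ex\|H_R-H'\|_2^2\le CR^2(1/r+r/R).
\]
The Hoffman--Wielandt and Cauchy--Schwarz inequalities then give
\[
R^{-2}\,\Ex|\tr f(H_R)-\tr f(H')|\le C_f(1/r+r/R)^{1/2}.
\]
A translation by $v$ multiplies $K(x,y)$ by $e^{i\Im(x\bar v)}e^{-i\Im(y\bar v)}$, which does not change spectra. Hence $\tr f(H')$ is a sum of independent copies of $\tr f(H_r)$. By the law of large numbers,
\[
\limsup_{R\to\infty}\Ex\big|R^{-2}\tr f(H_R)-r^{-2}\Ex\tr f(H_r)\big|\le C_fr^{-1/2}.
\]
It follows that $r^{-2}\Ex\tr f(H_r)$ converges, and that $R^{-2}\tr f(H_R)$ converges in $L^1$ to the same limit. The probability measures $\nu_R$ defined by $\int f\,d\nu_R=\frac{\pi}{AR^2}\Ex\tr f(H_R)$ have bounded second moments. The limit is therefore given by a probability measure $\nu$ with finite second moment.
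\end{proof}

\begin{defn}
We call $\nu$ the density of states measure. Where it has a density, we denote that density by $\rho$.
\end{defn}

\subsection{The Reduced Model}

Take the gamma process over $(S,m)$, and let $\Xi$ be the matrix that the array assigns to its marks. Let $\theta_1,\theta_2,\dots$ be uniform angles, independent of each other and of everything else, and put $\phi_i=\sqrt{p_i}\,e^{i\theta_i}$. Thus $\phi$ is a random unit vector.

\begin{defn}
The reduced variable of the array is
\[
X=\sum_{i,j}\Xi_{ij}\,\phi_i\bar\phi_j.
\]
We also set $Y=\sigma X$.
\end{defn}

If the off-diagonal laws are rotation invariant, the angles can be absorbed into $\Xi$, and $X$ is the sum appearing in \eqref{eq:intro}.

\begin{lem}\label{lem:X}
Suppose that the array is subexponential. The partial sums of $X$ over $i,j\le N$ converge in $L^r$ for every $r<\infty$. The limit $X$ is independent of $\sigma$ and has an exponential moment. Moreover
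\[
Y_\varepsilon:=\sum_{s_i,s_j>\varepsilon}\Xi_{ij}\sqrt{s_is_j}\,e^{i(\theta_i-\theta_j)}
\]
converges to $Y$ in every $L^r$ as $\varepsilon\to0$.
\end{lem}

\begin{proof}
Condition on the gamma process. We claim that for a finite symmetric set $F$ of pairs and $r\ge2$,
\begin{equation}\label{eq:Lr}
\Big\|\sum_{(i,j)\in F}\Xi_{ij}\phi_i\bar\phi_j\Big\|_{L^r}\le Cr\Big(\sum_{(i,i)\in F}p_i+\Big(\sum_{(i,j)\in F}p_ip_j\Big)^{1/2}\Big).
\end{equation}
For the diagonal terms this is Minkowski's inequality. Split each off-diagonal $\Xi_{ij}$ into its mean and a centered part. Given the angles, the centered parts contribute a sum over $i<j$ of independent centered variables with subexponential norms at most $C\sqrt{p_ip_j}$, and Bernstein's inequality applies. For the means, multiply the $\phi_i$ by independent random signs, which does not change their joint law. Given the angles, we obtain a multilinear polynomial of degree two in the signs with coefficients at most $C\sqrt{p_ip_j}$. By hypercontractivity its $L^r$ norm is at most $r-1$ times its $L^2$ norm. This proves \eqref{eq:Lr}.

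Since $\sum_i p_i=1$ and $\sigma$ has moments of all orders, both convergence statements follow from \eqref{eq:Lr} by dominated convergence. We also get $\|X\|_{L^r}\le2Cr$, which gives an exponential moment. Finally, the partial sums of $X$ are independent of $\sigma$ by \S\ref{sub:gamma}.
\end{proof}

\subsection{Reduction Formula}

\begin{thm}\label{thm:reduction}
Let $\nu$ be the density of states measure of \eqref{eq:H} for a subexponential array, and let $X$ be the reduced variable. Then $\nu$ has moments of all orders, and its Dirichlet mean with parameter $A$ has the same law as $X$. In particular, for $\Im z>0$ and $\eta>0$,
\begin{align}
\exp\Big(-A\int\log(z-E)\,\nu(dE)\Big)&=\Ex(z-X)^{-A},\label{eq:main}\\
\exp\Big(-A\int\log(1+iE/\eta)\,\nu(dE)\Big)&=\Ex e^{-iY/\eta},\label{eq:main2}
\end{align}
and the Stieltjes transform of $\nu$ is
\[
G(z):=\int\frac{\nu(dE)}{z-E}=\frac{\Ex(z-X)^{-A-1}}{\Ex(z-X)^{-A}}.
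\]
\end{thm}

For a diagonal array this is Proposition \ref{prop:MK}. For the array with all entries equal to $1$ it is the formula of \cite{BGI}, as we check in Example \ref{ex:BGI}.

\begin{proof}
We show that the moments of $\nu$ and of $Y$ are sums of the same weights, taken over connected Eulerian matrices and over all Eulerian matrices respectively. For a $q\times q$ Eulerian matrix $\n$ define
\[
w(\n)=\int_{S^q}\Ex\prod_{i,j=1}^q\Xi_{ij}^{\,n_{ij}}\;m(dt_1)\cdots m(dt_q),\qquad
\gamma(\n)=w(\n)\,\frac{\prod_i(d_i-1)!}{\prod_{i,j}n_{ij}!}.
\]
The weight $\gamma$ is invariant under relabeling the vertices. By independence of the entries of $\Xi$, it is the product of its values on the connected components of $\n$.

We begin with $\nu$. Expand $\tr H_R^n$ as a sum over cyclic sequences of $n$ sites. A sequence that visits exactly $q$ sites arises in $q!$ ways from an ordered $q$-tuple of distinct sites and a closed walk on $\{1,\dots,q\}$. By \eqref{eq:mecke},
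\[
\Ex\tr H_R^n=\sum_{q=1}^n\frac1{q!}\sum_{\omega}\frac{w(\n)}{\pi^q}\int_{\Lambda_R^q}\prod_{i,j}K(x_i,x_j)^{n_{ij}}\,dx_1\cdots dx_q,
\]
where $\omega$ runs over closed walks of length $n$ on $\{1,\dots,q\}$ and $\n$ is the transition matrix of $\omega$. Multiply by $\pi/R^2$ and let $R\to\infty$. By Lemma \ref{lem:gauss}, the term of $\omega$ tends to $w(\n)/\tau(\n)$. Thus every moment of the measures $\nu_R$ in the proof of Proposition \ref{prop:exist} converges. By uniform integrability the limits are the moments of $\nu$. Grouping the walks by their transition matrices and using Lemma \ref{lem:walks}, we get
\begin{equation}\label{eq:connected}
\frac An\int E^n\,\nu(dE)=\sum_{q=1}^n\frac1{q!}\sum_{\substack{|\n|=n\\ \n\text{ connected}}}\gamma(\n).
\end{equation}
Here and below the inner sum is over $q\times q$ Eulerian matrices.

We now compute the moments of $Y$. The sum $Y_\varepsilon$ is finite, and the multinomial theorem gives
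\[
\frac{Y_\varepsilon^n}{n!}=\sum_{(n_{ij})}\ \prod_{i,j}\frac{\big(\Xi_{ij}\sqrt{s_is_j}\,e^{i(\theta_i-\theta_j)}\big)^{n_{ij}}}{n_{ij}!},
\]
where the non-negative integers $n_{ij}$ have sum $n$. Averaging over the angles removes all terms except those in which every row sum equals the corresponding column sum. A surviving term is an Eulerian matrix, not necessarily connected, on the set of points that it involves, and it contains $s_i$ to the power $d_i$. By \eqref{eq:mecke}, each such point contributes the factor $\int_\varepsilon^\infty s^{d_i-1}e^{-s}ds$, which tends to $(d_i-1)!$ as $\varepsilon\to0$. Lemma \ref{lem:X} therefore gives
\begin{equation}\label{eq:all}
\frac{\Ex Y^n}{n!}=\sum_{q=1}^n\frac1{q!}\sum_{|\n|=n}\gamma(\n).
\end{equation}

An Eulerian matrix is the same thing as a partition of its vertex set together with a connected Eulerian matrix on each block. Since $\gamma$ is multiplicative, the exponential formula \cite[\S5.1]{Sta} applied to \eqref{eq:connected} and \eqref{eq:all} yields
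\[
\sum_{n\ge0}\frac{u^n}{n!}\Ex Y^n=\exp\Big(A\sum_{n\ge1}\frac{u^n}n\int E^n\,\nu(dE)\Big)
\]
as formal power series. Let $M$ be the Dirichlet mean of $\nu$. Comparing with \eqref{eq:formal}, we see that $\sigma X$ and $\sigma M$ have the same moments. In both products the first factor is independent of the second and has the same gamma law. Hence $X$ and $M$ have the same moments.\footnote{It matters that we cancel $\sigma$ at this point. The law of $Y$ need not be determined by its moments.} Since $X$ has an exponential moment, $X$ and $M$ have the same law.

Equation \eqref{eq:main} now follows from \eqref{eq:MK}. Setting $z=i\eta$ and using $\Ex e^{-iY/\eta}=\Ex(1+iX/\eta)^{-A}$ gives \eqref{eq:main2}. The formula for $G$ is the logarithmic derivative of \eqref{eq:main}.
\end{proof}

\subsection{Examples}

In this subsection $S$ is a point of mass $a$, so that the sites have intensity $a/\pi$. A standard complex Gaussian $\xi$ is normalized by $\Ex|\xi|^2=1$.

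\begin{example}[Random band matrices]\label{ex:band}
Let the diagonal entries of $\Xi$ be standard real Gaussians and the off-diagonal entries standard complex Gaussians. After rescaling the sites to unit intensity, $H$ is a band matrix whose width is proportional to $\sqrt a$. Given $\phi$, the variable $X$ is a centered Gaussian with variance $\sum_ip_i^2+2\sum_{i<j}p_ip_j=1$. Hence $\Ex(z-X)^{-a}$ is a constant multiple of the entire function
\[
y(z)=\int_0^\infty s^{a-1}e^{izs-s^2/2}\,ds,
\]
and $G=-y'/(ay)$. Integration by parts gives $y''+zy'+ay=0$, so on the real line $\Im(y'\bar y)$ is a multiple of $e^{-E^2/2}$. By the duplication formula its value at $0$ is $\sqrt{\pi/2}\,\Gamma(a)$. In particular $y$ has no real zeros, and Stieltjes inversion gives
\[
\rho(E)=\frac{\Gamma(a)}{a\sqrt{2\pi}}\;\frac{e^{-E^2/2}}{|y(E)|^2}
\]
for all $a>0$ and all $E\in\R$. This is the Askey--Wimp--Kerov distribution \cite{AW,Ker}. It is known as the limiting law of Gaussian $\beta$-ensembles at high temperature, where it interpolates between the Gaussian and the semicircle \cite{ABG}.
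\end{example}

\begin{example}[A random potential]
Add to the diagonal in Example \ref{ex:band} independent variables $V_i$ whose common law $\nu_0$ has an exponential moment. Then $X$ is the sum of the Dirichlet mean $\sum_ip_iV_i$ of $\nu_0$ and an independent standard Gaussian. By \eqref{eq:MK} and \eqref{eq:main},
\[
e^{-a\int\log(z-E)\,\nu(dE)}=\frac1{\sqrt{2\pi}}\int_\R e^{-g^2/2}\,e^{-a\int\log(z-g-v)\,\nu_0(dv)}\,dg.
\]
In other words, $\nu$ is the high temperature convolution \cite{MP,BCG,Mer} of $\nu_0$ with the law of Example \ref{ex:band}.
\end{example}

\begin{example}[Random flux]
Let $\Xi_{ii}=0$ and $\Xi_{ij}=e^{i\theta_{ij}}$ for $i<j$, with independent uniform angles $\theta_{ij}$. This is the Gaussian Euclidean random matrix of \cite{MPZ}, with its constant diagonal removed, in a random magnetic field. Its density of states is given by \eqref{eq:main} with
\[
X=2\sum_{i<j}\sqrt{p_ip_j}\,\cos\theta_{ij}.
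\]
\end{example}

\begin{example}[The lowest Landau level]\label{ex:BGI}
Let $\Xi_{ij}=1$ for all $i,j$. Then $H_R$ is a Gram matrix of coherent states, and its non-zero eigenvalues are those of point impurities in the lowest Landau level. Let $\{r_i\}$ be a Poisson process of rate $a$ on $(0,\infty)$ and let $g_i$ be independent standard complex Gaussians. The points $|g_i|^2e^{-r_i}$ have intensity $as^{-1}e^{-s}ds$, so $Y$ has the law of $|\sum_ig_ie^{-r_i/2}|^2$. This is the product of $D=\sum_ie^{-r_i}$ and an independent standard exponential variable. Thus \eqref{eq:main2} gives
\[
\exp\Big(-a\int\log(1-E/z)\,\nu(dE)\Big)=\Ex(1-D/z)^{-1},
\]
which is a restatement of the result of \cite{BGI}.
\end{example}

\section{The Singularity at the Band Center}\label{sec:center}

Let $\mathcal P$ and $\mathcal P'$ be independent Poisson processes in $\Lambda_R$ with intensities $a/\pi$ and $b/\pi$, where $0<a\le b$. In this section we consider the chiral Hamiltonian
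\begin{equation}\label{eq:chiral}
H_R=\begin{pmatrix}0&W\\W^*&0\end{pmatrix},\qquad W_{xy}=\xi_{xy}\,k(x-y)\quad(x\in\mathcal P,\ y\in\mathcal P'),
\end{equation}
where the $\xi_{xy}$ are independent copies of a random variable $\xi$. The space of marks has two points, with masses $a$ and $b$. The density of states measure is symmetric about $0$.

\subsection{Gaussian Hopping}

Put $\alpha=b-a$ and
\begin{equation}\label{eq:U}
U(x)=\frac1{\Gamma(a)}\int_0^\infty e^{-xu}u^{a-1}(1+u)^{-b}\,du,\qquad x>0.
\end{equation}
This is Tricomi's function $U(a,1-\alpha,x)$. We use the following facts from \cite[\S13.2]{DLMF}. The function $U$ solves $xU''+(1-\alpha-x)U'-aU=0$, continues analytically along every path in $\C\setminus\{0\}$, and depends analytically on $\alpha$. For $0<\alpha<1$,
\begin{equation}\label{eq:connection}
U(x)=\frac{\Gamma(\alpha)}{\Gamma(b)}f_1(x)+\frac{\Gamma(-\alpha)}{\Gamma(a)}x^\alpha f_2(x),
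\end{equation}
where $f_1,f_2$ are entire, real on $\R$, and equal to $1$ at $0$. For $\alpha=0$,
\begin{equation}\label{eq:log}
\Gamma(a)U(x)=-\log x+O(1),\qquad x\to0,\quad|\arg x|\le\pi.
\end{equation}
The boundary values of $U$ on the two sides of the negative axis are complex conjugate, so $|U(x)|$ is well defined for $x<0$.

\begin{thm}\label{thm:chiral}
Let $\xi$ be a standard complex Gaussian and $k(v)=e^{-|v|^2/2}$. The density of states measure of \eqref{eq:chiral} is
\[
\nu=\frac{b-a}{a+b}\,\delta_0+\rho(E)\,dE,\qquad
\rho(E)=\frac{2\,|E|^{2\alpha-1}\,e^{-E^2}}{(a+b)\,\Gamma(a)\Gamma(b)\,|U(-E^2)|^2}.
\]
If $a=b$, then
\begin{equation}\label{eq:potential}
\int\log(\eta^2+E^2)\,\nu(dE)=-\frac1a\log U(\eta^2)
\end{equation}
for all $\eta>0$, and
\[
\rho(E)\sim\frac1{4a\,|E|\log^2|E|}\qquad\text{as }E\to0.
\]
\end{thm}

In the variable $E^2$ this is an associated Laguerre weight \cite{AW}, which also occurs for $\beta$-Wishart ensembles at high temperature \cite{ABMV}. A singularity of the same form was found in \cite{BGI} for the lowest Landau level with one impurity per flux quantum.

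\begin{proof}
Since $\xi$ is rotation invariant, Theorem \ref{thm:reduction} applies with $A=a+b$. Let $\sigma_a$ and $\sigma_b$ be the sums of the $s_i$ over the two species. They are independent gamma variables with parameters $a$ and $b$. Given the gamma process, $Y$ is a centered Gaussian with variance $2\sigma_a\sigma_b$. By \eqref{eq:main2},
\begin{equation}\label{eq:chiralmain}
\exp\Big(-A\int\log(1+iE/\eta)\,\nu(dE)\Big)=\Ex e^{-\sigma_a\sigma_b/\eta^2}=\Ex(1+\sigma_a/\eta^2)^{-b}=\eta^{2a}U(\eta^2).
\end{equation}
Taking absolute values gives \eqref{eq:potential}. Setting $z=i\eta$, differentiating and continuing analytically, we get
\begin{equation}\label{eq:G}
(a+b)\,G(z)=\frac\alpha z+2z\,\frac{U'(-z^2)}{U(-z^2)},\qquad\Im z>0.
\end{equation}

We first find the atom at $0$, which is the limit of $i\eta G(i\eta)$ as $\eta\to0$. We have $xU'(x)/U(x)\to0$ as $x\downarrow0$. For $\alpha>0$ this follows from \eqref{eq:U} by dominated convergence. For $\alpha=0$ it holds because $|xU'(x)|\le1/\Gamma(a)$ and $U(x)\to\infty$. So the atom has mass $\alpha/(a+b)$.

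For $x<0$ let $h(x)=U(x-i0)$. The functions $h$ and $\bar h$ solve the same differential equation, so $\Im(h'\bar h)$ is a constant multiple of $|x|^{\alpha-1}e^x$. If $0<\alpha<1$, letting $x\to0$ in \eqref{eq:connection} shows that the constant is $-\sin(\pi\alpha)\Gamma(\alpha)\Gamma(1-\alpha)/(\Gamma(a)\Gamma(b))$. Hence
\[
\Im\big(h'(x)\overline{h(x)}\big)=-\frac{\pi\,|x|^{\alpha-1}e^x}{\Gamma(a)\Gamma(b)}.
\]
Both sides are real analytic in $\alpha$, so this holds for all $\alpha\ge0$. In particular $h$ has no zeros, and by \eqref{eq:G} the function $G$ extends continuously to $\R\setminus\{0\}$. For $E>0$, Stieltjes inversion gives
\[
\rho(E)=-\frac1\pi\Im G(E+i0)=-\frac{2E}{\pi(a+b)}\,\frac{\Im(h'\bar h)}{|h|^2}\bigg|_{x=-E^2},
\]
which is the stated formula. The asymptotics for $a=b$ follow from \eqref{eq:log}.
\end{proof}

\subsection{General Hopping}

We now assume that $a=b$ and transfer the singularity to models which are not exactly solvable. These include real symmetric Hamiltonians.

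\begin{defn}
A real or complex random variable $\xi$ is admissible if $\Ex\xi=0$, $\Ex|\xi|^2=1$, and there is $\kappa\ge0$ such that independent copies $\xi_j$ of $\xi$ satisfy
\[
\Ex\log\Big|\sum_{j=1}^Nv_j\xi_j\Big|^2\ge-\kappa
\]
for every $N$ and every unit vector $v\in\C^N$.
\end{defn}

\begin{example}
The standard complex Gaussian is admissible, by unitary invariance. So is every real $\xi$ with mean $0$, variance $1$ and a density bounded by some $B$. Indeed, for a real unit vector $v$ the density of $\sum_jv_j\xi_j$ is at most $\sqrt2B$ \cite[Theorem 1.2]{RV}, and for a complex unit vector one of $\Re v$, $\Im v$ has length at least $1/\sqrt2$.
\end{example}

We measure the accumulation of states at the band center by
\[
\mathcal N(\eta)=\nu([-\eta,\eta]),\qquad I(\eta)=\int_\eta^1\mathcal N(u)\,\frac{du}u.
\]

\begin{thm}\label{thm:exponent}
Let $a=b$, let $\xi$ be admissible, and let $k$ be a measurable even function such that
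\[
c\,e^{-|v|^2/2}\le k(v)\le Ce^{-c|v|}
\]
for some $c,C>0$. Then there is $c'>0$ such that, as $\eta\to0$,
\begin{equation}\label{eq:Ibounds}
c'\sqrt{\log|\log\eta|}\ \le\ I(\eta)\ \le\ \frac1{2a}\log|\log\eta|+O(1).
\end{equation}
In particular $\nu$ has no atom at $0$, and \eqref{eq:ansatz} is false for every $\chi\ne2$. If moreover $k(v)\le Ce^{-|v|^2/2}$, then
\begin{equation}\label{eq:sharp}
I(\eta)=\frac1{2a}\log|\log\eta|+O(1)\qquad\text{and}\qquad\mathcal N(\eta)\asymp\frac1{|\log\eta|}.
\end{equation}
\end{thm}

The proof compares every model with a quantity that does not involve $\xi$. A matching $\mathcal M$ is a set of disjoint pairs $(x,y)\in\mathcal P\times\mathcal P'$, possibly empty. For $t>0$ define
\[
Z_k(t)=\sum_{\mathcal M}t^{|\mathcal M|}\prod_{(x,y)\in\mathcal M}k(x-y)^2.
\]
The following lemma combines the expectation formula of Godsil and Gutman \cite{GG} with Barvinok's argument for approximating permanents \cite{Bar}. We write $\Ex_\xi$ for the expectation with the sites held fixed.

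\begin{lem}\label{lem:barvinok}
If $\xi$ is admissible, then
\[
\log Z_k(t)-\kappa|\mathcal P|\le\Ex_\xi\log\det(1+tWW^*)\le\log Z_k(t).
\]
\end{lem}

\begin{proof}
By the Cauchy--Binet formula,
\[
\Delta:=\det(1+tWW^*)=\sum_{|J|=|J'|}t^{|J|}\,|\det W_{JJ'}|^2,
\]
where $J\subset\mathcal P$ and $J'\subset\mathcal P'$. Distinct matchings give orthonormal monomials in the $\xi_{xy}$. Thus $\Ex_\xi\Delta=Z_k(t)$, and the upper bound is Jensen's inequality.

Let $\Delta_j$ be the conditional expectation of $\Delta$ given the first $j$ rows of $(\xi_{xy})$, so that $\Delta_0=Z_k(t)$ and $\Delta_{|\mathcal P|}=\Delta$. Each minor is either independent of the $j$-th row $\xi^{(j)}$ or linear in it. Hence $\Delta_j$ is a positive constant plus a non-negative Hermitian form in $\xi^{(j)}$, that is,
\[
\Delta_j=\beta_0+\sum_{l\ge1}\beta_l\,|\langle v_l,\xi^{(j)}\rangle|^2,\qquad \Delta_{j-1}=\sum_{l\ge0}\beta_l,
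\]
where the numbers $\beta_l\ge0$ and the unit vectors $v_l$ depend only on the first $j-1$ rows. By concavity of the logarithm and admissibility, $\Ex_\xi\log(\Delta_j/\Delta_{j-1})\ge-\kappa$. We sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
We may assume that $c\le1\le C$. Let $t=\eta^{-2}$ and $n_R=\Ex|\mathcal P|=aR^2/\pi$. Since $\det(1+tH_R^2)=\det(1+tWW^*)^2$, Proposition \ref{prop:exist} gives
\[
\Phi(t):=\int\log(1+tE^2)\,\nu(dE)=\lim_{R\to\infty}\frac1{n_R}\Ex\log\det(1+tWW^*).
\]
For $\eta<1$ we have $\int\log\max(|E|,\eta)\,d\nu=\int\log\max(|E|,1)\,d\nu-I(\eta)$ by Fubini's theorem. Therefore
\begin{equation}\label{eq:PhiI}
\Phi(t)=\log t-2I(\eta)+O(1).
\end{equation}
Let $\Phi_0$ and $Z_0$ denote the corresponding quantities for the model of Theorem \ref{thm:chiral}. By \eqref{eq:potential} and \eqref{eq:log},
\begin{equation}\label{eq:Phi0}
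\Phi_0(t)=\log t-\frac1a\log|\log\eta|+O(1).
\end{equation}

The lower bound on $k$ gives $Z_k(t)\ge c^{2|\mathcal P|}Z_0(t)$. Applying Lemma \ref{lem:barvinok} to both models, we get $\Phi(t)\ge\Phi_0(t)-O(1)$ uniformly in $t$. With \eqref{eq:PhiI} and \eqref{eq:Phi0}, this proves the upper bound in \eqref{eq:Ibounds}.

If $k(v)\le Ce^{-|v|^2/2}$, the same argument with the two models interchanged gives $\Phi(t)\le\Phi_0(t)+O(1)$. This proves the first part of \eqref{eq:sharp}. Thus the non-increasing function $g(L)=\mathcal N(e^{-L})$ satisfies
\[
\Big|\int_0^Lg-\frac1{2a}\log L\Big|\le B
\]
for some $B$ and all $L\ge1$. Integrating over $[L/2,L]$ gives $\frac L2g(L)\le\frac{\log2}{2a}+2B$ for $L\ge2$. Integrating over $[L,\lambda L]$ gives $(\lambda-1)Lg(L)\ge\frac{\log\lambda}{2a}-2B$, which is positive for a large fixed $\lambda$. This proves the second part of \eqref{eq:sharp}.

We now prove the lower bound in \eqref{eq:Ibounds}. Put $\ell=\log t$ and
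\[
T_R=\min_{\mathcal M}\Big(\ell\,(|\mathcal P|-|\mathcal M|)+\sum_{(x,y)\in\mathcal M}|x-y|\Big).
\]
Every matching satisfies $t^{|\mathcal M|}\prod e^{-c|x-y|}\le t^{|\mathcal P|}e^{-cT_R}$. Since $k(v)^2\le C^2e^{-2c|v|}$, we obtain
\[
Z_k(t)\le t^{|\mathcal P|}e^{-cT_R}\prod_{x\in\mathcal P}\Big(1+C^2\sum_{y\in\mathcal P'}e^{-c|x-y|}\Big).
\]
The logarithm of the last product has expectation $O(n_R)$. By Lemma \ref{lem:barvinok} and \eqref{eq:PhiI},
\begin{equation}\label{eq:IT}
2I(\eta)\ge c\,\liminf_{R\to\infty}\frac{\Ex T_R}{n_R}-O(1).
\end{equation}

Lay down a square grid of mesh $\ell$ with an independent uniform shift, and delete from a minimizing matching the pairs that it separates. A pair $(x,y)$ is deleted with probability at most $2|x-y|/\ell$, and each deletion raises the cost by at most $\ell$. The expected cost of the new matching is thus at most $3\,\Ex T_R$. At least $(R/\ell-2)^2$ cells of the grid lie in $\Lambda_R$ when $R\ge2\ell$, so
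\begin{equation}\label{eq:cells}
3\,\Ex T_R\ge(R/\ell-2)^2\,\Ex T_\ell.
\end{equation}
In $\Lambda_\ell$, realize the two processes as the first $N$ and $N'$ terms of independent sequences of uniform points. Let $T'$ be the least total length of a perfect matching between the first $\min(N,N')$ terms of the two sequences. Starting from a minimizer $\mathcal M$ for $T_\ell$, we get such a matching by discarding at most $|N-N'|$ pairs and adding at most $N-|\mathcal M|+|N-N'|$ pairs, each of length at most $\sqrt2\ell$. Hence
\[
T'\le\sqrt2\,T_\ell+\sqrt2\,\ell\,|N-N'|,\qquad\Ex|N-N'|=O(\ell).
\]
The theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT} states that the shortest perfect matching between two independent samples of $n$ uniform points in the unit square has length at least a constant times $\sqrt{n\log n}$, with probability tending to $1$. Since $\min(N,N')/\ell^2\to a/\pi$ in probability, $\Ex T'$ is at least a constant times $\ell^2\sqrt{\log\ell}$ for large $\ell$. The same is then true of $\Ex T_\ell$. As $\ell=2|\log\eta|$, the lower bound in \eqref{eq:Ibounds} follows from \eqref{eq:IT} and \eqref{eq:cells}.

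Finally, an atom at $0$ would make $I(\eta)$ grow like $|\log\eta|$. Suppose that $\nu$ has a density satisfying \eqref{eq:ansatz} near $0$. Then $\chi>1$ by integrability, and $\mathcal N(\eta)\asymp|\log\eta|^{1-\chi}$. For $\chi<2$ this gives $I(\eta)\asymp|\log\eta|^{2-\chi}$, and for $\chi>2$ it makes $I$ bounded. Each of these contradicts \eqref{eq:Ibounds}.
\end{proof}

\end{document}
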